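# The matrix-vector complexity of hierarchical low-rank approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many products with an $n\times n$ matrix $A$ and its transpose are needed to find a $(1+\varepsilon)$-optimal rank-$k$ hierarchical off-diagonal low-rank (HODLR) approximation in the Frobenius norm. With $L=\lceil\log_2(n/k)\rceil$ levels, the answer for every $0<\varepsilon\le 1$ is
$$\Theta\big(\min\{n,\ kL/\varepsilon+k/\varepsilon^2\}\big).$$
The upper bound is attained by a non-adaptive polynomial-time algorithm, and the lower bound holds for adaptive algorithms. The best previous bounds were $O(kL^4/\varepsilon^3)$ and $\Omega(kL+k/\varepsilon)$. In particular, approximating an arbitrary matrix to within a constant factor takes the same order of products as recovering an exactly HODLR matrix. The algorithm rests on a leave-one-out iteration that reuses one sketch over many rounds, and on a way of dividing an estimation task between left and right products with no loss in the number of levels.

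## 1 Introduction

Many operators in scientific computing are cheap to apply but expensive to write down. A standard remedy is to learn a structured surrogate from a few products $x\mapsto Ax$ and $x\mapsto A^{\mathsf T}x$, which we call *queries*. For operators with interactions at many scales, a basic choice of surrogate is the following.

**Definition 1.1.** A square matrix is $\mathrm{HODLR}(k)$ if its order is at most $k$, or if, after splitting it into four equal square blocks, the off-diagonal blocks have rank at most $k$ and the diagonal blocks are $\mathrm{HODLR}(k)$.

Throughout, $n=n_02^L$ with $k/2<n_0\le k$ and $L\ge1$, so that $L=\lceil\log_2(n/k)\rceil$.

### 1.1 Formal problem setup

Let $\mathsf{opt}=\min_{H\in \mathrm{HODLR}(k)}\|A-H\|_F$.

**Problem 1.1.** Given query access to $A\in\mathbb R^{n\times n}$ and a number $\Gamma\ge1$, find $\widetilde A\in\mathrm{HODLR}(k)$ with $\|A-\widetilde A\|_F\le\Gamma\cdot\mathsf{opt}$.

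When $\mathsf{opt}=0$, the peeling algorithm of Lin, Lu and Ying [LLY11] solves this with $O(kL)$ queries. The first guarantee for arbitrary $A$ is due to Chen, Duman Keles, Halikias, Musco, Musco and Persson [CDH+25]. They obtain $\Gamma=(1+\beta)^L$ from $O(kL/\beta^3)$ queries, and hence $\Gamma=1+\varepsilon$ from $O(kL^4/\varepsilon^3)$ queries. They also prove a lower bound of $\Omega(kL+k/\varepsilon)$ for $n\gtrsim k/\varepsilon$. With $O(kL)$ queries their factor is $n^c$, and they ask whether a factor such as $\log n$ is possible at that cost.

To our knowledge these bounds have not been improved. Later work gives factors that grow with the depth for HSS and $\mathcal H^2$ approximation [ACD+26a, Yes26]. For HODLR matrices, [BAC26] controls the error relative to $\|A\|_F$ with adaptively chosen ranks. Sharp or nearly sharp query bounds are known for fixed sparsity patterns [ACD+26b, MR26].

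### 1.2 Main results

**Theorem 1.1.** *For every $0<\varepsilon\le1$ there is a non-adaptive algorithm that makes $O(kL/\varepsilon+k/\varepsilon^2)$ queries and returns $\widetilde A\in\mathrm{HODLR}(k)$ with*
$$\mathbb E\|A-\widetilde A\|_F^2\le(1+\varepsilon)\,\mathsf{opt}^2 .$$

Replace $\varepsilon$ by $\varepsilon/100$ and apply Markov's inequality to the nonnegative *excess* $\|A-\widetilde A\|_F^2-\mathsf{opt}^2$. This solves Problem 1.1 with $\Gamma=1+\varepsilon$ and probability $99/100$. One can also read all of $A$ with $n$ queries. The better of these two methods is always optimal.

**Theorem 1.2.** *Let $0<\varepsilon\le1$. Any algorithm, possibly adaptive and randomized, that solves Problem 1.1 with $\Gamma=1+\varepsilon$ and probability at least $1/25$ on every input needs $\Omega(\min\{n,\ kL/\varepsilon+k/\varepsilon^2\})$ queries.*

Theorem 1.1 gives any constant $\Gamma>1$ with $O(kL)$ queries, which answers the question of [CDH+25]. The term $k/\varepsilon^2$ is the price of keeping the output rank at $k$. It disappears if rank $2k$ is allowed (Remark 5.1).

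Our subject is the number of queries. The remaining work consists of polynomially many arithmetic operations and spectral decompositions, which is much more than the near-linear time of [CDH+25].

**Organization.** Section 2 collects background. Section 3 explains the method and states four tools. Section 4 gives the algorithm, and Section 5 proves the tools and Theorem 1.1. Section 6 proves Theorem 1.2.

## 2 Peeling and other preliminaries

### 2.1 Notation

Repeated bisection of $\{1,\dots,n\}$ gives $2^\ell$ *intervals* of level $\ell$, for $0\le\ell\le L$. An *off-diagonal block* of level $\ell$ is an ordered pair $b=(I,J)$ of sibling intervals of level $\ell$. A *leaf block* is a pair $(I,I)$ with $I$ of level $L$, and is also assigned level $L$. The blocks partition the entries of a matrix. Each row and each column meets $L+1$ blocks.

We write $X_b$ for a block of $X$, and $[X]_k$ for a rank-$k$ truncated SVD. Define $H$ by $H_b=[A_b]_k$ and put $N=A-H$, so that $\|N\|_F=\mathsf{opt}$. The matrix $H_{\le j}$ keeps only the blocks of $H$ of level at most $j$. The map $\mathcal D_c$ keeps only the entries in the squares $I\times I$ with $I$ of level $c$.

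All projectors are orthogonal, and $\Pi^\perp=\mathrm{Id}-\Pi$. The symbol $\lesssim$ hides absolute constants. We use the norm
$$\|X\|_{(k)}=\Big(\sum_{i\le k}\sigma_i(X)^2\Big)^{1/2}\le\min\{\|X\|_F,\ \sqrt k\|X\|_2\}.$$
It does not increase under multiplication by projectors. If $\operatorname{rank}D\le2k$, then $|\langle X,D\rangle|\le\sqrt2\|X\|_{(k)}\|D\|_F$.

### 2.2 Gaussian samples

A *sample* is a standard Gaussian vector $\omega$ together with $A\omega$ and $A^{\mathsf T}\omega$. It costs two queries, and it also provides $R\omega$ and $R^{\mathsf T}\omega$ for any residual $R=A-F$ with $F$ known.

Let $\Omega$ be standard Gaussian with $m$ columns, and let $X=\Omega\Omega^{\mathsf T}/m-\mathrm{Id}$. We use the following standard facts [HMT11, Jan97, Ver18], in which $W,R,Q,K,K',V$ are fixed.

- **(G1)** $\mathbb E\langle W,X\rangle^2\le\frac2m\|W\|_F^2$. If $Q$ is a projector of rank at most $d$, then $\mathbb E\|RXQ\|_F^2\le\frac{d+1}m\|R\|_F^2$.
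- **(G2)** If $K$ and $K'$ have rank at most $d\le m$, then $\mathbb E\|KXK'\|_2^2\lesssim\frac dm\|K\|_2^2\|K'\|_2^2$.
- **(G3)** $\mathbb E\|K\Omega\|_2^4\lesssim(\|K\|_F+\sqrt m\|K\|_2)^4$. If $m\ge16$ and $V$ has at most $m/2$ orthonormal columns, then $\mathbb E\|(V^{\mathsf T}\Omega)^\dagger\|_2^4\lesssim m^{-2}$.
- **(G4)** If the entries of $Y$ are polynomials of degree at most two in Gaussian variables, then $\mathbb E\|Y\|_F^4\le81(\mathbb E\|Y\|_F^2)^2$.
- **(G5)** If $Y$ is $d\times m$ with $d\le m$ and has independent centered Gaussian columns of covariance at most $4\,\mathrm{Id}$, then $\mathbb E\|Y\|_2^{10}\lesssim m^5$.

### 2.3 A starting point and a truncation bound

We start from the expectation bound in Section 5.2 of [CDH+25], taken with $\beta=1/2$.

**Theorem 2.1** ([CDH+25]). *Generalized Nyström peeling with $O(kL)$ non-adaptive queries returns $F_0$ with $\mathbb E\|A-F_0\|_F^2\le(3/2)^{L+1}\mathsf{opt}^2$.*

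The next bound is a variant of one of Achlioptas and McSherry [AM07].

**Lemma 2.1.** *Let $\eta=\|\widetilde B-B\|_{(k)}$ and $B_\perp=B-[B]_k$. Then*
$$\|B-[\widetilde B]_k\|_F^2\le\|B_\perp\|_F^2+8\eta\,(\eta+\|B_\perp\|_{(k)}).$$

*Proof.* Put $D=[\widetilde B]_k-[B]_k$ and $\Delta=\|B-[\widetilde B]_k\|_F^2-\|B_\perp\|_F^2$. Optimality of $[\widetilde B]_k$ gives $\Delta\le2\langle\widetilde B-B,D\rangle\le\sqrt8\,\eta\|D\|_F$. Also
$$\Delta=\|D\|_F^2-2\langle B_\perp,D\rangle\ge\|D\|_F^2-\sqrt8\|B_\perp\|_{(k)}\|D\|_F.$$
Hence $\|D\|_F\le\sqrt8(\eta+\|B_\perp\|_{(k)})$, and the claim follows. ∎

## 3 Techniques

### 3.1 One sketch for all levels

Peeling spends separate queries on each level. Once an approximation is in hand, a single dense sketch of the residual can improve all blocks together.

**Lemma 3.1.** *Fix $R$ and matrices $U,V$ of spectral norm at most one. From $O(M)$ samples of $R$ one can compute $\widehat B$ with*
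$$\mathbb E\|\widehat B-U^{\mathsf T}RV\|_2^2\lesssim\big(\|U^{\mathsf T}R\|_F^2+\|RV\|_F^2\big)/M .$$
*The same samples serve any number of pairs $(U,V)$.*

Together with Lemma 2.1, this halves the error, down to $O(\mathsf{opt})$, at a cost of $O(kL)$ queries. Starting from Theorem 2.1, however, we need on the order of $L$ halvings. The next two tools make most of them cheap.

### 3.2 Nested subspaces

We first find subspaces without subtracting any estimate from $A$, so that no estimation error is fed back.

**Lemma 3.2.** *With $O(kL)$ non-adaptive queries one can compute projectors $0=P_0\preceq P_1\preceq\dots\preceq P_L=\mathrm{Id}$ and $0=Q_0\preceq\dots\preceq Q_L=\mathrm{Id}$ with the following properties. Set $P_c=Q_c=\mathrm{Id}$ for $c>L$.*

1. *For $c\le L$, we have $P_c=\bigoplus_IP_I$ and $Q_c=\bigoplus_IQ_I$ over the intervals of level $c$. Each $P_I$ and $Q_I$ has rank at most $20kL$.*
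2. *For an absolute constant $\kappa$, all $j\ge0$ and all $1\le g\le L$,*
$$\mathbb E\|P_{j+g}^\perp H_{\le j}\|_F^2+\mathbb E\|H_{\le j}Q_{j+g}^\perp\|_F^2\le(2L/g)^\kappa\,\mathsf{opt}^2 .$$

While the error is well above $\operatorname{poly}(L/g)\cdot\mathsf{opt}$, these projectors split a halving step into two parts. The nonlinear part decouples into windows of $g$ levels and needs only $O(kg)$ fresh samples. The other part needs $O(kL)$ samples, but it is linear.

### 3.3 Reusing a sketch by leaving one out

A residual depends on the samples that produced it. This is why the analyses in [ACD+26a, MR26, Yes26] draw a new sketch at each step. For the linear part, we instead apply each group of samples to an approximation built without that group. Leave-one-out averaging is familiar from the jackknife and from trace estimation [ETW24]. Here we use it recursively.

**Lemma 3.3.** *Let $\Omega_1,\dots,\Omega_m$ be independent $n\times k$ standard Gaussian matrices, and let $R_a$ be a square-integrable function of $(\Omega_{a'})_{a'\ne a}$. Put*
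$$\bar R=\frac1m\sum_aR_a,\qquad e=\frac1m\sum_a\mathbb E\|R_a\|_F^2,\qquad v=\frac1m\sum_a\mathbb E\|R_a-\bar R\|_F^2,$$
*and $\Xi=\frac1m\sum_aR_a(\Omega_a\Omega_a^{\mathsf T}/k-\mathrm{Id})$. For every fixed projector $Q$ of rank at most $d$,*
$$\mathbb E\|\Xi Q\|_F^2\le\frac{d+1}{mk}\,e+2v .$$

Dependence thus costs $2v$, with no factor of $d$. Averaging gains $v$, because $\mathbb E\|\bar R\|_F^2=e-v$. A damped update lets the gain pay for the cost.

### 3.4 Dividing the work between the two sides

To reach accuracy $1+\varepsilon$ at rank $k$, we must choose among singular values that differ by a relative amount $\varepsilon$. With Lemma 3.1 alone this would cost $kL/\varepsilon^2$ queries. But the choice concerns only a small core of each block, and the cores can be estimated with no factor of $L$.

**Lemma 3.4.** *Fix $R$ and $M$. For each off-diagonal block $b$, fix $r_b\in\{2k,4k,8k,\dots\}$ with $r_b\le M$, and matrices $U_b,V_b$ with at most $r_b$ orthonormal columns. From $O(M)$ samples of $R$ one can compute matrices $\widehat C_b$ with*
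$$\sum_b\frac k{r_b}\,\mathbb E\|\widehat C_b-U_b^{\mathsf T}R_bV_b\|_{(k)}^2\lesssim\frac kM\|R\|_F^2 .$$

Musco and Ramesh [MR26] use the degeneracy of a sparsity pattern to assign each entry to left or right queries. The proof of Lemma 3.4 uses a basis-free version of such an assignment, in the spirit of the row and column decompositions of [LP91].

## 4 The algorithm

All query vectors are drawn in advance. A batch of samples is *fresh* if it is independent of everything used before it. The absolute constants $C_0$ and $\alpha$ are chosen in Lemma 5.1.

### 4.1 One round

A round has a window length $g\le L$. It receives approximations $F_a$ and groups $\Omega_a$ of $k$ samples, indexed by $a\in S$, and a fresh batch. Let $\bar F$ be the average of the $F_a$, and form
$$A^{\rm R}=\bar F+\frac1{k|S|}\sum_a(A-F_a)\Omega_a\Omega_a^{\mathsf T},\qquad A^{\rm L}=\bar F+\frac1{k|S|}\sum_a\Omega_a\Omega_a^{\mathsf T}(A-F_a),$$
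$$K=\sum_{c=0}^{L-1}\mathcal D_c\big((P_{c+1}-P_c)A^{\rm R}Q_{c+1}+P_cA^{\rm L}(Q_{c+1}-Q_c)\big).$$

For blocks of level $L$, set $F_b^+=K_b$. For a block $b=(I,J)$ of level $\ell<L$, let $c$ be the multiple of $g$ with $c<\ell\le c+g$, and put
$$\widetilde P_c=P_{c+2g}-P_c,\qquad\widetilde Q_c=Q_{c+2g}-Q_c.$$
Estimate $(\widetilde P_c(A-\bar F)\widetilde Q_c)_b$ from the fresh batch by Lemma 3.1 with $M=C_0kg$. Add $(\widetilde P_c\bar F\widetilde Q_c)_b$ and call the result $W_b$. Then set
$$F_b^+=K_b+\Big[P_I^\perp\big(W_b+(\widetilde P_cA^{\rm R}Q_c)_b\big)\Big]_k+P_I\Big[\big(W_b+(P_cA^{\rm L}\widetilde Q_c)_b\big)Q_J^\perp\Big]_k. \tag{4.1}$$
The round returns $(1-\alpha)\bar F+\alpha F^+$. This matrix need not be HODLR.

### 4.2 Reaching a constant factor

The schedule consists of $O(L)$ rounds with $g=1$, followed by $O(1)$ rounds for each $g=2,4,8,\dots$ up to $L$. Let $T=O(L)$ be the total number of rounds.

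**Algorithm 1.**

1. Compute $F_0$ by Theorem 2.1, and the projectors of Lemma 3.2.
2. Draw a pool of $C_0L+T$ independent groups $\Omega_a$ of $k$ samples. For every set $S$ of $C_0L$ groups, put $F_S=F_0$.
3. For $t=1,\dots,T$, take one fresh batch. For every set $S$ of $C_0L+t$ groups, let $F_S$ be the result of round $t$ on the inputs $(F_{S\setminus\{a\}},\Omega_a)_{a\in S}$ and this batch.
4. Return $F=F_S$, where $S$ is the whole pool.

The pool has $O(kL)$ samples, and the fresh batches have $O(kL)+\sum_gO(kg)=O(kL)$ samples in total. The number of sets $S$ is $2^{O(L)}$, which is polynomial in $n$.

### 4.3 Reaching $1+\varepsilon$

Singular values beyond the size of a matrix are taken to be zero.

**Algorithm 2.**

1. Compute $F$ by Algorithm 1, and let $R=A-F$.
2. With fresh samples, estimate every $R_b$ by Lemma 3.1 with $M=\lceil kL/\varepsilon\rceil$. Add $F_b$ to obtain an estimate $\widehat B_b$ of $A_b$. On leaf blocks, output $\widetilde A_b=\widehat B_b$.
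3. For each off-diagonal block, let $r_b$ be the least $r\in\{2k,4k,\dots\}$ such that $\sigma_{r+1}(\widehat B_b)\le\frac12\sigma_k(\widehat B_b)$ or $r\ge k/\varepsilon$. Thus $r_b\le2k/\varepsilon$. Let $U_b,V_b$ hold the leading $r_b$ left and right singular vectors of $\widehat B_b$, or all of them if there are fewer.
4. With fresh samples, apply Lemma 3.4 with $M=\lceil2k/\varepsilon^2\rceil$. Output $\widetilde A_b=U_b\big[\widehat C_b+U_b^{\mathsf T}F_bV_b\big]_kV_b^{\mathsf T}$.

The output is $\mathrm{HODLR}(k)$, and the number of queries is $O(kL/\varepsilon+k/\varepsilon^2)$.

## 5 Analysis

### 5.1 Proof of Lemma 3.1

Round $M$ up so that $M=2^h\ge16$. Take two independent batches $\Omega,\Omega'$ of $M$ samples. Let $X=U^{\mathsf T}R$ and $B=U^{\mathsf T}RV$. For $0\le j\le h$, let $\Pi_j$ project onto the leading $2^j$ left singular vectors of $X\Omega$. Define $\Pi_j'$ in the same way from $V^{\mathsf T}R^{\mathsf T}\Omega$, and put $\Pi_{-1}=\Pi'_{-1}=0$. We claim that
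$$\sum_{j=-1}^h2^j\,\mathbb E\|\Pi_j^\perp X\|_2^2\lesssim\|X\|_F^2. \tag{5.1}$$

Write $X=X_1+X_2$ with $X_1=[X]_{M/2}$, so that $\|X_2\|_2^2\le2\|X\|_F^2/M$. Let $V_1$ be an orthonormal basis of the row space of $X_1$, and let $\zeta=\|(V_1^{\mathsf T}\Omega)^\dagger\|_2$. Since $X_1=(X\Omega-X_2\Omega)(V_1^{\mathsf T}\Omega)^\dagger V_1^{\mathsf T}$, for $j\ge0$ we have
$$\|\Pi_j^\perp X\|_2\le\|X_2\|_2+\zeta\big(\sigma_{2^j+1}(X\Omega)+\|X_2\Omega\|_2\big).$$
Also $\sum_{j\ge0}2^j\sigma_{2^j+1}(X\Omega)^2\le2\|X\Omega\|_F^2$. The left side of (5.1) is therefore
$$\lesssim\|X\|_F^2+\mathbb E\big[\zeta^2(\|X\Omega\|_F^2+M\|X_2\Omega\|_2^2)\big].$$
Cauchy–Schwarz, (G3) and (G4) give (5.1). The same bound holds for $\Pi_j'$ and $(RV)^{\mathsf T}$.

Now use the identity
$$\Pi_hB\Pi_h'=\sum_{j=0}^h(\Pi_j-\Pi_{j-1})U^{\mathsf T}RV\Pi_j'+\sum_{j=0}^h\Pi_{j-1}U^{\mathsf T}RV(\Pi_j'-\Pi_{j-1}').$$
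Define $\widehat B$ by replacing $R$ with $R\Omega'\Omega'^{\mathsf T}/M$ in the first sum, and with $\Omega'\Omega'^{\mathsf T}R/M$ in the second.

The errors in the terms of the first sum have orthogonal column spaces. The squared spectral norm of their sum is thus at most the sum of their squared spectral norms. By (G2), given $\Omega$, the $j$th of these has expectation $\lesssim(2^j/M)\|\Pi_{j-1}^\perp X\|_2^2$. By (5.1) the total is $\lesssim\|X\|_F^2/M$. The second sum is symmetric.

Finally, $\|B-\Pi_hB\Pi_h'\|_2\le\|\Pi_h^\perp X\|_2+\|RV\Pi_h'^\perp\|_2$. This is controlled by the terms $j=h$ in (5.1) and its counterpart. ∎

### 5.2 Proof of Lemma 3.2

We construct the $P_c$. The $Q_c$ come from $A^{\mathsf T}$ in the same way. The construction is related to the perforated sketches of [CDH+25] and to block nullification [LM24].

**Construction.** A *probe* of level $\ell$ consists of an $n\times2$ standard Gaussian matrix $G$ and independent uniform points $\theta_J$ of the unit disk, one for each interval $J$ of level $\ell$. Let $G_J$ denote the rows of $G$ in $J$. We query the two columns of $G$ and the vector $z$ with $z_J=G_J\theta_J$. For every interval $I'$ of level $\ell$ we then know $Ax$ for
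$$x=z-G\theta_{I'},\qquad\text{that is,}\qquad x_J=G_J(\theta_J-\theta_{I'}).$$
This vector vanishes on $I'$. We associate it with $I'$ and with all descendants of $I'$.

Draw $20k$ independent probes at each level $1,\dots,L-1$. For $I$ of level $c<L$, let $P_I$ project onto the span of the vectors $A_{I,:}x$, where $x$ ranges over the vectors associated with $I$ by probes of level at most $c$. A generator for $I$ restricts to a generator for each child of $I$. This gives the nesting and property 1.

**A recursion.** Let $\Phi(j,g)=\mathbb E\|P_{j+g}^\perp H_{\le j}\|_F^2$, which is zero if $j\le0$ or $j+g\ge L$. We show that otherwise
$$\Phi(j,g)\lesssim\mathsf{opt}^2+\Phi(j-2g,2g). \tag{5.2}$$
This recursion terminates within $\lceil\log_2(2L/g)\rceil$ steps, which gives property 2.

Put $c=j+g$. Fix $I$ of level $c$, and let $I^*$ be its ancestor of level $j$. Let $X$ have as columns the $m=20kg$ vectors $x_a$ associated with $I$ by the probes of levels in $(j,c]$. Outside $I\times I$, split $H_{I,:}$ into three parts:

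- $H^{\rm old}$ contains the levels at most $j-2g$.
- $H^{\rm mid}$ contains the levels in $(j-2g,j]$. It has rank $d\le2kg$, and its nonzero columns lie outside $I^*$.
- $H^{\rm new}$ contains the levels in $(j,c]$. It has rank at most $kg$, and its nonzero columns lie inside $I^*$.

We bound $P_I^\perp H^{\rm mid}$, and may assume $d\ge1$. Choose $Z$ with $m'=19kg$ orthonormal columns and $H^{\rm new}XZ=0$, using only the rows of $X$ in $I^*$. Let $V$ be an orthonormal basis of the row space of $H^{\rm mid}$, and put $Y=V^{\mathsf T}XZ$. We prove below that $Y$ has full row rank almost surely and that
$$\mathbb E\|Y^\dagger\|_2^4\lesssim m^{-2}. \tag{5.3}$$

Let $E=N+P_j^\perp H_{\le j-2g}$, which is independent of $X$. We have $P_I^\perp A_{I,:}X=0$, the matrix $X$ vanishes on $I$, and $P_c^\perp P_j^\perp=P_c^\perp$. Multiplying the first identity by $ZY^\dagger$ therefore gives
$$P_I^\perp H^{\rm mid}V=-P_I^\perp E_{I,:}XZY^\dagger .$$
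Given the points $\theta$, the columns of $X$ are centered Gaussian with covariance at most $4\,\mathrm{Id}$. So $\mathbb E[\|E_{I,:}X\|_F^4\mid E]\lesssim m^2\|E_{I,:}\|_F^4$. Cauchy–Schwarz, applied given $E$, and (5.3) yield
$$\mathbb E\|P_I^\perp H^{\rm mid}\|_F^2\lesssim\mathbb E\|E_{I,:}\|_F^2.$$
Sum over $I$. The old parts contribute at most $\Phi(j-2g,2g)$, and $\mathbb E\|E\|_F^2\le2\,\mathsf{opt}^2+2\Phi(j-2g,2g)$. This proves (5.2).

**Proof of (5.3).** Condition on all $\theta_J$ and $G_J$ with $J\subseteq I^*$, which fixes $Z$. Fix a unit vector $u\in\mathbb R^d$, and put $w=Vu$ and $\xi=X^{\mathsf T}w$. Given the remaining points $\theta$, the entries $\xi_a$ are independent centered Gaussians with variances
$$s_a^2=\sum_{J\not\subseteq I^*}\|w_J\|^2\,\|\theta_J-\theta_{I'}\|^2 .$$
Here the points belong to probe $a$, and $I'$ is the ancestor of $I$ at the level of that probe.

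For a uniform point $\theta$ of the disk, $\mathbb E\|\theta-\theta'\|^{-1}\le2$ for every fixed $\theta'$. Hence $\mathbb Es_a^{-1}\le2$ by Jensen's inequality. The $s_a$ are independent. By the Cauchy–Binet formula, $\det(Z^{\mathsf T}\operatorname{diag}(s_a^2)Z)$ is a fixed convex combination of products of $m'$ distinct $s_a^2$. A second use of Jensen's inequality shows that $Y^{\mathsf T}u=Z^{\mathsf T}\xi$ has density at most $(2\pi)^{-m'/2}2^{m'}\le1$. Bounding the volume of a ball gives
$$\mathbb P\big(\|Y^{\mathsf T}u\|\le2t\sqrt{m'}\big)\le(10t)^{m'}.$$

Let $t\le1/200$, and take a $t^2$-net of the unit sphere with at most $(3/t^2)^d$ points. If $\sigma_d(Y)\le t\sqrt{m'}$ and $\|Y\|_2\le\sqrt{m'}/t$, some point of the net satisfies the event above. Since $m'\ge4d+10$, a union bound and (G5) give
$$\mathbb P\big(\sigma_d(Y)\le t\sqrt{m'}\big)\le(3/t^2)^d(10t)^{m'}+\mathbb P\big(\|V^{\mathsf T}X\|_2>\sqrt{m'}/t\big)\lesssim t^{10}.$$
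Integrating this tail proves (5.3). ∎

### 5.3 Proof of Lemma 3.3

Put $X_a=\Omega_a\Omega_a^{\mathsf T}/k-\mathrm{Id}$ and expand $\|\Xi Q\|_F^2$. By (G1), the diagonal terms contribute at most $(d+1)e/(mk)$.

For $a\ne a'$, condition on the other groups. Choose orthonormal coordinates in which $Q$ is diagonal. Let $f$ and $h$ be corresponding rows of $R_a$ and $R_{a'}$. Then $f$ depends only on $\Omega_{a'}$, and $h$ only on $\Omega_a$. Therefore
$$\mathbb E\langle fX_aQ,\ hX_{a'}Q\rangle=\sum_{p,p'}\ \sum_{q:\,Q_{qq}=1}\mathbb E[f_p(X_{a'})_{p'q}]\ \mathbb E[h_{p'}(X_a)_{pq}].$$
Since $X_{a'}$ is centered, Cauchy–Schwarz and (G1) give $\langle W,\mathbb E[f_pX_{a'}]\rangle^2\le2\|W\|_F^2\operatorname{Var}f_p$ for every $W$. Thus $\|\mathbb E[f_pX_{a'}]\|_F^2\le2\operatorname{Var}f_p$, and likewise for $h$. By $xy\le(x^2+y^2)/2$, the displayed sum is at most
$$\sum_p(\operatorname{Var}f_p+\operatorname{Var}h_p)\le\mathbb E\|f-h\|^2,$$
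where the last step uses the conditional independence of $f$ and $h$. The off-diagonal terms therefore contribute at most $m^{-2}\sum_{a,a'}\mathbb E\|R_a-R_{a'}\|_F^2=2v$. ∎

### 5.4 Analysis of Algorithm 1

Let $\lambda_g=(2L/g)^{\kappa+1}\mathsf{opt}^2$.

**Lemma 5.1.** *There are absolute constants $C_0$, $C_1$ and $\alpha\in(0,1)$ with the following property. If the inputs to a round of Algorithm 1 have expected squared error $e$ on average, then its output has expected squared error at most $(1-\alpha/2)e+\alpha C_1\lambda_g$.*

*Proof.* Let $R_a=A-F_a$, and define $\bar R$, $v$ and $\Xi$ as in Lemma 3.3. Then $A^{\rm R}=A+\Xi$. That lemma applies after conditioning on $F_0$, the projectors and the earlier fresh batches.

Suppose $\Pi_i,\Pi_i'$ are projectors determined by the $P_c$ and $Q_c$, with $\sum_i\Pi_i\preceq2\,\mathrm{Id}$ and $\operatorname{rank}\Pi_i'\le40kL$. Apply the lemma to the matrices $\Pi_iR_a$ and sum over $i$. Since $|S|\ge C_0L$,
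$$\sum_i\mathbb E\|\Pi_i\Xi\Pi_i'\|_F^2\lesssim e/C_0+v. \tag{5.4}$$
The transposed statement holds for $A^{\rm L}-A$. We compare the three terms of (4.1) with those of
$$H_b=P_IH_bQ_J+P_I^\perp H_b+P_IH_bQ_J^\perp .$$
At level $L$ only the first term is present.

*First term.* Let $\mathcal C(A)$ have blocks $P_IA_bQ_J$, and put $A_c=\mathcal D_c(P_cAQ_c)$. The matrix $\mathcal D_c(P_{c+1}AQ_{c+1})$ equals $A_{c+1}$ plus the off-diagonal blocks of $\mathcal C(A)$ of level $c+1$. It also equals
$$A_c+\mathcal D_c\big((P_{c+1}-P_c)AQ_{c+1}+P_cA(Q_{c+1}-Q_c)\big).$$
Sum over $c$, using that $A_0=0$ and that $A_L$ consists of the leaf blocks. This shows that the formula for $K$ returns $\mathcal C(A)$ when $A^{\rm R}=A^{\rm L}=A$. It is the usual telescoping form of a matrix with nested bases [BCR91, LM24].

The error in $K$ caused by $\Xi$ is $\sum_c(P_{c+1}-P_c)\mathcal D_c(\Xi)Q_{c+1}$, and its terms have orthogonal column spaces. Apply (5.4) to the restrictions of $P_{c+1}-P_c$ and $Q_{c+1}$ to the intervals of level $c$, for all $c$. Treating $A^{\rm L}$ in the same way, and using $\|\mathcal C(N)\|_F\le\mathsf{opt}$, we get
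$$\mathbb E\|K-\mathcal C(H)\|_F^2\lesssim e/C_0+v+\mathsf{opt}^2 .$$

*Second term.* Since $P_\ell^\perp P_c=0$, the matrix being truncated is
$$P_I^\perp\Big((P_{c+2g}AQ_{c+2g})_b+\big(W_b-(\widetilde P_cA\widetilde Q_c)_b\big)+(\widetilde P_c\Xi Q_c)_b\Big).$$
The target $P_I^\perp H_b$ has rank at most $k$. By Lemma 2.1, the squared error after truncation is at most a constant times
$$\|(P_{c+2g}AQ_{c+2g})_b-H_b\|_F^2+k\|W_b-(\widetilde P_cA\widetilde Q_c)_b\|_2^2+\|(\widetilde P_c\Xi Q_c)_b\|_F^2 .$$
We sum the expectation of each piece over the blocks. Below, $c$ ranges over the multiples of $g$, so $\sum_c\widetilde P_c\preceq2\,\mathrm{Id}$ and $\sum_c\widetilde Q_c\preceq2\,\mathrm{Id}$.

- The projectors $P_{c+2g}$ and $Q_{c+2g}$ act within each block of the window $(c,c+g]$. There are at most $2L/g$ windows. By Lemma 3.2 with $j=c+g$, the first pieces total $\lesssim\lambda_g$.
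- Each row and column meets at most $g$ of the blocks of level below $L$ in a window. By Lemma 3.1, the second pieces total
$$\lesssim\frac{kg}{C_0kg}\sum_c\mathbb E\big(\|\widetilde P_c\bar R\|_F^2+\|\bar R\widetilde Q_c\|_F^2\big)\lesssim e/C_0 .$$
- The blocks of a window are disjoint and lie in the diagonal squares of level $c$. The third pieces thus total at most $\sum_c\mathbb E\|\mathcal D_c(\widetilde P_c\Xi Q_c)\|_F^2\lesssim e/C_0+v$, by (5.4).

*Third term.* The transposed argument gives the same bound for the estimate of $H_bQ_J^\perp$. Multiplying by $P_I$ does not increase the error.

Altogether,
$$\mathbb E\|A-F^+\|_F^2\le C_1(e/C_0+v+\lambda_g),$$
where $C_1$ does not depend on $C_0$ or $\alpha$. Take $C_0=\lceil2C_1\rceil$ and $\alpha=1/(1+C_1)$. By convexity, the output has expected squared error at most
$$(1-\alpha)(e-v)+\alpha(e/2+C_1v+C_1\lambda_g)=(1-\alpha/2)e+\alpha C_1\lambda_g.\qquad∎$$

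**Theorem 5.1.** *Algorithm 1 makes $O(kL)$ queries and returns $F$ with $\mathbb E\|A-F\|_F^2\lesssim\mathsf{opt}^2$.*

*Proof.* Let $e_t$ be the largest expected squared error of any $F_S$ after round $t$. Lemma 5.1 gives
$$e_t-2C_1\lambda_g\le(1-\alpha/2)(e_{t-1}-2C_1\lambda_g).$$
By Theorem 2.1, $O(L)$ rounds with $g=1$ bring the error to at most $3C_1\lambda_1$. Since $\lambda_g=2^{\kappa+1}\lambda_{2g}$, a constant number of rounds with window $2g$ take it from $3C_1\lambda_g$ to $3C_1\lambda_{2g}$. The last window has $g>L/2$, and then $\lambda_g\lesssim\mathsf{opt}^2$. ∎

### 5.5 Proof of Lemma 3.4

The number of levels drops out because of an inequality on the tree. For every nonnegative measure $\mu$ on $\{1,\dots,n\}$ and every $a>0$,
$$\sum_{(I,J)\text{ off-diagonal}}\min\{a,\mu(I)\}\,\min\{a,\mu(J)\}\le6a\,\mu(\{1,\dots,n\}). \tag{5.5}$$
To see this, rescale so that $a=1$, and let $\varphi(x)=x-1+e^{-x}\in[0,x]$. Then
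$$\varphi(x+y)-\varphi(x)-\varphi(y)=(1-e^{-x})(1-e^{-y})\ge\tfrac13\min\{1,x\}\min\{1,y\}.$$
The left side telescopes over the tree, and each pair of siblings gives two blocks.

**Lemma 5.2.** *Let $a\ge1$. For each off-diagonal block, let $U_b,V_b$ have spectral norm at most $1$ and squared Frobenius norm at most $a$. One can compute a linear map $\mathcal S$ on $n\times n$ matrices such that, for every $R$, the one-sample estimate*
$$Z=\mathcal S(R\omega\omega^{\mathsf T})+(\mathrm{Id}-\mathcal S)(\omega\omega^{\mathsf T}R)$$
*has mean $R$ and satisfies $\sum_b\mathbb E\|U_b^{\mathsf T}(Z-R)_bV_b\|_F^2\lesssim a\|R\|_F^2$.*

*Proof.* For $b=(I,J)$, pad $U_b$ and $V_b$ with zero rows outside $I$ and $J$ respectively. Let $W$ range over the matrices $uv^{\mathsf T}$, where $u$ is a column of $U_b$ and $v$ is a column of $V_b$ for the same $b$. Then $\sum_W\|W\|_F^2\le w:=2na^2$. For self-adjoint $\mathcal S$, define
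$$\Lambda(\mathcal S)=\Big(\sum_W(\mathcal SW)(\mathcal SW)^{\mathsf T}\Big)\oplus\Big(\sum_W(W-\mathcal SW)^{\mathsf T}(W-\mathcal SW)\Big).$$
We have
$$\langle W,Z-R\rangle=\langle R^{\mathsf T}(\mathcal SW)+(W-\mathcal SW)R^{\mathsf T},\ \omega\omega^{\mathsf T}-\mathrm{Id}\rangle.$$
By (G1), the total error is at most $8\|\Lambda(\mathcal S)\|_2\|R\|_F^2$. It remains to find $\mathcal S$ with $\|\Lambda(\mathcal S)\|_2\lesssim a$.

First fix a positive semidefinite $\Theta=\rho\oplus\rho'$, with eigenpairs $(\rho_i,y_i)$ and $(\rho_j',y_j')$. Let $\mathcal S_\Theta$ project onto the span of the $y_iy_j'^{\mathsf T}$ with $\rho_i\le\rho_j'$. Let $\Pi_t,\Pi_t'$ be the spectral projectors of $\rho,\rho'$ for $(t,\infty)$. Then
$$\operatorname{tr}(\Theta\Lambda(\mathcal S_\Theta))=\sum_W\sum_{i,j}(y_i^{\mathsf T}Wy_j')^2\min\{\rho_i,\rho_j'\}=\int_0^\infty\sum_b\|\Pi_tU_b\|_F^2\,\|\Pi_t'V_b\|_F^2\,dt .$$
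Let $\mu_t$ be the diagonal of $\Pi_t+\Pi_t'$. Then $\|\Pi_tU_b\|_F^2\le\min\{a,\mu_t(I)\}$ and $\|\Pi_t'V_b\|_F^2\le\min\{a,\mu_t(J)\}$. By (5.5),
$$\operatorname{tr}(\Theta\Lambda(\mathcal S_\Theta))\le6a\operatorname{tr}\Theta .$$

We remove the dependence on $\Theta$ by matrix multiplicative weights [AK07]. Define $\Theta_i=\exp(\sum_{j<i}\Lambda_j/w)$ and $\Lambda_i=\Lambda(\mathcal S_{\Theta_i})$. Since $\mathcal S_{\Theta_i}$ is a projector, $\operatorname{tr}\Lambda_i\le w$. The Golden–Thompson inequality and the bound $e^x\le1+2x$ on $[0,1]$ give $\operatorname{tr}\Theta_{i+1}\le(1+12a/w)\operatorname{tr}\Theta_i$. Hence
$$\Big\|\sum_{i\le p}\Lambda_i\Big\|_2\le12ap+w\ln(2n).$$
Take $p=\lceil w\ln(2n)/a\rceil$, and let $\mathcal S$ be the average of the first $p$ maps. As $\Lambda$ is convex in the semidefinite order, $\|\Lambda(\mathcal S)\|_2\le13a$. ∎

*Proof of Lemma 3.4.* We repeatedly re-estimate the directions in which the previous error was largest. There is one phase for each $a=\max_br_b,\dots,4k,2k$, in decreasing order. A block is active when $r_b\ge a$. An active block carries projectors $\Pi,\Pi'$ of rank at most $a$, acting on the two sides of its core $C=U_b^{\mathsf T}R_bV_b$. When it first becomes active, $\Pi=\Pi'=\mathrm{Id}$ and $\widehat C_b=0$.

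**The update.** Condition on the earlier phases. Apply Lemma 5.2 to the pairs $(U_b\Pi,\sqrt{a/r_b}\,V_b)$ to get $Z_1$, and to the pairs $(\sqrt{a/r_b}\,U_b,V_b\Pi')$ to get $Z_2$. Inactive blocks are given zero matrices. The one-sample quantity
$$Y=\Pi U_b^{\mathsf T}(Z_1)_bV_b+\Pi^\perp U_b^{\mathsf T}(Z_2)_bV_b\Pi'$$
has mean $C-\Pi^\perp C\Pi'^\perp$. Put $E=Y-\mathbb EY$ and $t_b=\mathbb E\|E\|_F^2$. Lemma 5.2 gives
$$\sum_{b\text{ active}}t_b/r_b\lesssim\|R\|_F^2. \tag{5.6}$$
Average $Y$ over $m=\lceil(k/a)^{1/4}M\rceil+a$ fresh samples, and update $\widehat C_b\leftarrow\Pi^\perp\widehat C_b\Pi'^\perp+\bar Y$. The old error is multiplied by $\Pi^\perp$ and $\Pi'^\perp$, and the average $\bar E$ is added to it.

**The next projectors.** Let $\Sigma=\mathbb E[EE^{\mathsf T}]$. From $2a$ further samples, form $a$ independent differences $D_i=(Y_i-Y_i')/\sqrt2$, and put $\widehat\Sigma=\frac1a\sum_iD_iD_i^{\mathsf T}$. Let $\Pi_+$ project onto the leading $a/2$ eigenvectors of $\widehat\Sigma$, or all of them if there are fewer. By (G4),
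$$\mathbb E\|\widehat\Sigma-\Sigma\|_F^2\lesssim t_b^2/a,\qquad\mathbb E\|\Pi_+^\perp\widehat\Sigma\Pi_+^\perp\|_F^2\le\frac2a\,\mathbb E(\operatorname{tr}\widehat\Sigma)^2\lesssim t_b^2/a .$$
So $\mathbb E\|\Pi_+^\perp\Sigma\Pi_+^\perp\|_F^2\lesssim t_b^2/a$. Define $\Pi_+'$ in the same way from the $D_i^{\mathsf T}D_i$. These are the projectors for the next phase.

**The error.** For an average $\bar X$ of $m$ independent copies of a centered matrix $X$, expanding the fourth power gives
$$\mathbb E\|\bar X\bar X^{\mathsf T}\|_F^2\le m^{-3}\,\mathbb E\|X\|_F^4+m^{-2}\big(\|\mathbb EXX^{\mathsf T}\|_F^2+2\|\mathbb EX^{\mathsf T}X\|_F^2\big).$$
Here the crossing term is bounded using $\operatorname{tr}((X_1X_2^{\mathsf T})^2)\le\|X_1X_2^{\mathsf T}\|_F^2$. Apply this, given the new projectors, to $X=\Pi_+^\perp E\Pi_+'^\perp$. We have $\mathbb EXX^{\mathsf T}\preceq\Pi_+^\perp\Sigma\Pi_+^\perp$, and similarly on the other side. Since $\|\bar X\|_{(k)}^2\le\sqrt k\|\bar X\bar X^{\mathsf T}\|_F$ and $m\ge a$,
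$$\mathbb E\|\Pi_+^\perp\bar E\Pi_+'^\perp\|_{(k)}^2\lesssim\sqrt{k/a}\;t_b/m .$$
In the last phase, $a=2k$, the same bound holds for $\bar E$ itself, because $\mathbb E\|\bar E\|_F^2=t_b/m$.

The final error is a sum over the phases of these matrices, each multiplied by further projectors. Measure it in the norm $(\sum_b\frac k{r_b}\mathbb E\|\cdot\|_{(k)}^2)^{1/2}$. By (5.6), phase $a$ contributes $\lesssim(k/a)^{1/8}\sqrt{k/M}\,\|R\|_F$, and these bounds sum geometrically. The number of samples is $\sum_a(m+2a)=O(M)$. ∎

### 5.6 Analysis of Algorithm 2

Fix an off-diagonal block and drop its index. Write $B=A_b$, $B_\perp=B-[B]_k$, $\tau=\|B_\perp\|_F$ and $\delta=\|\widehat B-B\|_2$.

**Lemma 5.3.** *The choices of $r,U,V$ in step 3 satisfy*

- *(a)* $\displaystyle\min_{\operatorname{rank}X\le k}\|B-UXV^{\mathsf T}\|_F^2-\tau^2\lesssim k\delta^2+\varepsilon\tau^2$,
- *(b)* $(r/k)\|B_\perp\|_{(k)}^2\lesssim\tau^2+r\delta^2$.

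*Proof.* Let $\sigma_i$ and $\hat\sigma_i$ be the singular values of $B$ and $\widehat B$, so that $|\sigma_i-\hat\sigma_i|\le\delta$. Suppose that $t\ge2k$ and $\hat\sigma_{t+1}>\hat\sigma_k/2$. Then $\sigma_k\le2\sigma_{t+1}+3\delta$ and $t\sigma_{t+1}^2\le2\tau^2$, so
$$t\sigma_k^2\lesssim\tau^2+t\delta^2. \tag{5.7}$$
Part (b) is trivial if $r=2k$. Otherwise it follows from (5.7) with $t=r/2$.

For (a), the matrix $[\widehat B]_k$ has the required form, and by Lemma 2.1 its excess is $\lesssim k\delta^2+k\sigma_k^2$. This suffices if $\hat\sigma_k\le4\delta$. It also suffices if $\hat\sigma_{r+1}>\hat\sigma_k/2$, because then $r\ge k/\varepsilon$ and (5.7) holds with $t=r$.

In the remaining case, $\hat\sigma_{r+1}\le\frac23\sigma_k$. Let $P=UU^{\mathsf T}$ and $Q=VV^{\mathsf T}$. For $i\le k$, let $u_i,v_i$ be the singular vectors of $B$, and put $x_i=\|P^\perp u_i\|$ and $y_i=\|Q^\perp v_i\|$. Then
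$$\sigma_ix_i=\|P^\perp Bv_i\|\le\delta+\hat\sigma_{r+1}y_i,\qquad\sigma_iy_i\le\delta+\hat\sigma_{r+1}x_i .$$
Adding these gives $\sigma_i(x_i+y_i)\le6\delta$. So $D=P[B]_kQ-[B]_k$ has $\|D\|_F\le12\sqrt k\,\delta$. Since $u_i^{\mathsf T}B_\perp=0$ and $B_\perp v_i=0$,
$$|\langle B_\perp,D\rangle|=\Big|\sum_{i\le k}\sigma_i(P^\perp u_i)^{\mathsf T}B_\perp Q^\perp v_i\Big|\le\sum_{i\le k}\sigma_i^2x_iy_i\le9k\delta^2 .$$
The excess of $P[B]_kQ$ is $\|D\|_F^2-2\langle B_\perp,D\rangle\lesssim k\delta^2$. ∎

*Proof of Theorem 1.1.* Let $C=U^{\mathsf T}BV$, and let $\eta$ be the $\|\cdot\|_{(k)}$ error of its estimate in step 4. For every $X$,
$$\|B-UXV^{\mathsf T}\|_F^2=\|B\|_F^2-\|C\|_F^2+\|C-X\|_F^2 .$$
Apply Lemma 2.1 to $C$, using $\sigma_i(C)\le\sigma_i(B)$, and then Lemma 5.3(a). The excess on the block is
$$\lesssim k\delta^2+\varepsilon\tau^2+\eta^2+\eta\|B_\perp\|_{(k)} .$$
We have $\eta\|B_\perp\|_{(k)}\le\frac k{\varepsilon r}\eta^2+\frac{\varepsilon r}k\|B_\perp\|_{(k)}^2$. Lemma 5.3(b) and $r\le2k/\varepsilon$ now give
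$$\|A_b-\widetilde A_b\|_F^2-\tau_b^2\lesssim k\delta_b^2+\varepsilon\tau_b^2+\frac1\varepsilon\cdot\frac k{r_b}\eta_b^2 .$$
On a leaf block the excess is at most $k\delta_b^2$.

We have $\sum_b\tau_b^2=\mathsf{opt}^2$. Apply Lemmas 3.1 and 3.4, each conditionally on the earlier steps, together with Theorem 5.1. They give
$$\mathbb E\sum_bk\delta_b^2\lesssim\varepsilon\,\mathsf{opt}^2,\qquad\mathbb E\sum_b\frac k{r_b}\eta_b^2\lesssim\varepsilon^2\,\mathsf{opt}^2 .$$
The expected total excess is therefore $O(\varepsilon)\,\mathsf{opt}^2$. Rescaling $\varepsilon$ by a constant completes the proof. ∎

**Remark 5.1.** Suppose we stop after step 2 and output $[\widehat B_b]_{2k}$. By Lemma 2.1 at rank $2k$, the squared error on a block is at most
$$\|B-[B]_{2k}\|_F^2+16k\delta^2+16k\delta\sigma_{2k+1}\le\tau^2+80k\delta^2 .$$
So blocks of rank $2k$ achieve error $(1+\varepsilon)\mathsf{opt}$ with only $O(kL/\varepsilon)$ queries.

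## 6 Lower bounds

We give distributions on which every deterministic algorithm with too few queries succeeds with probability below $1/25$. Averaging extends this to randomized algorithms. Let $q$ be the number of queries. Success requires excess at most $3\varepsilon\,\mathsf{opt}^2$, and the excess is a sum of nonnegative contributions from the blocks.

### 6.1 Gaussian inputs

Like earlier adaptive lower bounds [BHSW20, ACD+26b], ours use a random input whose law given the answers is explicit. Each query is determined by the previous answers. By induction, a Gaussian input conditioned on the transcript has the same law as if the observed linear measurements had been fixed in advance.

First let $A$ have independent Gaussian entries on the leaf blocks and zeros elsewhere. Then $\mathsf{opt}=0$. There are $nn_0$ unknowns, and each query gives $n$ equations. Exact recovery has probability zero unless
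$$q\ge n_0>k/2. \tag{6.1}$$

Our other two inputs have the form
$$A=A_0+S+GD .$$
Here $A_0$ is fixed, $G$ is standard Gaussian, and $D=\operatorname{diag}(d_j)$ is positive. The matrix $S$ is independent of $G$. It has independent $\mathcal N(0,s^2)$ entries on a set $\mathcal P$ of positions, and zeros elsewhere.

**Lemma 6.1.** *Give position $(i,j)\in\mathcal P$ the weight $d_j^{-2}$, and suppose every row and column has total weight at most $\vartheta$. Given the transcript, $S$ is Gaussian on $\mathbb R^{\mathcal P}$ with inverse covariance $s^{-2}\mathrm{Id}+\mathcal J$, where $\mathcal J\succeq0$ and $\operatorname{tr}\mathcal J\le q\vartheta$.*

*Proof.* Let $P$ project onto the span of the left queries. Let $Q$ project onto the span of the vectors $Dx$, where $x$ is a right query. The measurements amount to observing $\Pi(SD^{-1}+G)$, where $\Pi$ is the projector $X\mapsto X-P^\perp XQ^\perp$. By Bayes' rule, $\mathcal J$ is the quadratic form $S\mapsto\|\Pi(SD^{-1})\|_F^2$. Its diagonal entry at $(i,j)$ is at most $(P_{ii}+Q_{jj})/d_j^2$. Sum over $\mathcal P$, using $\operatorname{tr}P+\operatorname{tr}Q\le q$. ∎

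### 6.2 The cost of many levels

**Theorem 6.1.** *Let $\ell_0=1+\lfloor\log_2(1/\varepsilon)\rfloor$, and suppose $h=L-\ell_0\ge1$. Success with probability $1/25$ requires $q\gtrsim kh/\varepsilon$.*

*Proof.* Call the blocks of levels $\ell_0,\dots,L-1$ *marked*. Each has order greater than $k$. Let $\mathcal P$ consist of the first $k$ columns of every marked block, so that $|\mathcal P|=nkh$. Let $A_0$ have $t\,\mathrm{Id}_k$ in the top left corner of each marked block and zeros elsewhere, where $t$ is large. Put $s^2=h$.

To define $d_j^2$, start from $1/n$. Add $1/(2^\ell k)$ for each marked block, of level $\ell$, that has $j$ among its first $k$ columns. Then $\sum_jd_j^2=1+h\le2h$, and each column has at most $2n2^{-\ell_0}\le2\varepsilon n$ positions in $\mathcal P$. By Markov's inequality, with probability at least $0.97$,
$$\|GD\|_F^2\le200nh,\qquad\|(GD)_{\mathcal P}\|_F^2\le400\varepsilon nh,\qquad\|S\|_F^2\le100nkh^2. \tag{6.2}$$

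*Success forces an accurate estimate of $S$.* Suppose that (6.2) holds and the algorithm succeeds. Since $A_0+S$ is $\mathrm{HODLR}(k)$, we have $\mathsf{opt}^2\le200nh$. Both $A-A_0$ and $\widetilde A-A_0$ are then bounded independently of $t$. For large $t$, a matrix
$$\begin{bmatrix}t\,\mathrm{Id}_k+E_{11}&E_{12}\\E_{21}&E_{22}\end{bmatrix}$$
with bounded $E$ has rank at most $k$ exactly when $E_{22}=E_{21}(t\,\mathrm{Id}_k+E_{11})^{-1}E_{12}$. This expression is $O(1/t)$.

So the lower right part of each marked $\widetilde A_b$ is $O(1/t)$. There is also a rank-$k$ matrix that agrees with $A_b$ in its first $k$ rows and columns and has lower right part $O(1/t)$. Comparing the two shows that the total excess is at least $\|(A-\widetilde A)_{\mathcal P}\|_F^2-O(1/t)$, uniformly over this event. For large $t$ we get $\|(A-\widetilde A)_{\mathcal P}\|_F^2\le601\varepsilon nh$. With (6.2), this gives
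$$\|S-(\widetilde A-A_0)_{\mathcal P}\|_F^2\le2000\,\varepsilon nh. \tag{6.3}$$

*An accurate estimate is unlikely.* Every row has weight at most $\sum_{\ell<L}k\cdot2^\ell k\le2nk$. If the coarsest level at which a column meets $\mathcal P$ is $\ell$, its weight is at most $(2n/2^\ell)\,2^\ell k=2nk$. By Lemma 6.1, and since $q\ge1$ by (6.1), the inverse covariance has trace at most $3nkq$. By Cauchy–Schwarz, the covariance has trace
$$\nu\ge\frac{|\mathcal P|^2}{3nkq}=\frac{nkh^2}{3q}.$$

A Gaussian vector $z$ with any mean and with covariance of trace $\nu$ satisfies $\mathbb Ee^{-\|z\|^2/(2x)}\le(1+\nu/x)^{-1/2}$. Hence $\mathbb P(\|z\|^2\le x)\le\sqrt{ex/\nu}$. The event (6.3) therefore has probability $\lesssim\sqrt{\varepsilon q/(kh)}$. This is below $0.01$ unless $q\gtrsim kh/\varepsilon$. ∎

### 6.3 The cost of choosing among close singular values

**Theorem 6.2.** *Success with probability $1/25$ requires $q\gtrsim\min\{n,k/\varepsilon^2\}$.*

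*Proof.* Let $\gamma=C_2\max\{\varepsilon,\sqrt{k/n}\}$ for a large constant $C_2$, and let $c_2\in(0,1)$ be a small constant. If $\gamma>c_2$, the claim follows from (6.1). So assume $\gamma\le c_2$ and $q\le c_2^2k/\gamma^2$. We show that the algorithm succeeds with probability at most $0.03$. Note that $n/k\ge C_2^2$ is large, so $L\ge3$.

Use the $p=n/(4n_0)$ blocks of level $L-2$, whose order is $4n_0\in(2k,4k]$. Let $A_0$ be the identity on each of them and zero elsewhere. Within each, let $\mathcal P$ consist of rows $1,\dots,k$ and columns $k+1,\dots,2k$. Put $s=\gamma/\sqrt k$, $D=n^{-1/2}\mathrm{Id}$ and $E=S+GD$. For any rank-$k$ projector $\Pi$,
$$\|A_b\Pi\|_F^2=k+2\langle E_b,\Pi\rangle+\|E_b\Pi\|_F^2 .$$

Let $\Pi_b$ be a rank-$k$ projector, determined by the transcript, whose range contains the row space of $\widetilde A_b$. Let $O_b$ be the orthogonal polar factor of the nonzero $k\times k$ part of $S_b$, and define
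$$\Pi_b^*=\frac12\begin{bmatrix}\mathrm{Id}_k&O_b\\O_b^{\mathsf T}&\mathrm{Id}_k\end{bmatrix}\oplus0 .$$
This is a rank-$k$ projector, and $2\langle S_b,\Pi_b^*\rangle$ equals the nuclear norm $\|S_b\|_*$. The excess on block $b$ is at least $\|A_b\Pi_b^*\|_F^2-\|A_b\Pi_b\|_F^2$. The total excess is thus at least $\sum_b\|S_b\|_*-\Delta$, where
$$\Delta=2\Big|\sum_b\langle S_b,\Pi_b\rangle\Big|+4\sqrt k\sum_b\|(GD)_b\|_F+\sum_b\|E_b\|_F^2 .$$

We have $\mathbb E\|S_b\|_F^2=\gamma^2k$ and $\mathbb E\|S_bS_b^{\mathsf T}\|_F^2=\gamma^4(2k+1)$. Hölder's inequality gives $\mathbb E\|S_b\|_*\ge\gamma k/\sqrt3$, while $\mathbb E\|S_b\|_*^2\le\gamma^2k^2$. The blocks are independent and $p$ is large. By Chebyshev's inequality, with probability at least $0.99$,
$$\sum_b\|S_b\|_*\ge\gamma kp/2\ge\gamma n/8 .$$

Let $\bar S$ be the mean of $S$ given the transcript. By Lemma 6.1 and the law of total variance,
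$$\mathbb E\|\bar S\|_F^2=\mathbb E\operatorname{tr}\big(s^2\mathrm{Id}-(s^{-2}\mathrm{Id}+\mathcal J)^{-1}\big)\le s^4qnk=\gamma^4qn/k .$$
The conditional covariance is at most $s^2\mathrm{Id}$, and $\sum_b\|\Pi_b\|_F^2\le n$. Hence
$$\mathbb E\Big|\sum_b\langle S_b,\Pi_b\rangle\Big|\le\sqrt n\,\big(\gamma^2\sqrt{qn/k}+s\big).$$
The other two terms of $\Delta$ have expectations at most $4\sqrt{kn}$ and $\gamma^2n+4k$. Therefore
$$\mathbb E\Delta\lesssim\gamma n\Big(\gamma\sqrt{q/k}+\gamma+\frac{\sqrt{k/n}}\gamma\Big)\le\gamma n\,(2c_2+1/C_2).$$
For suitable constants, $\Delta\le\gamma n/16$ with probability at least $0.99$.

Finally $\mathbb E\|A\|_F^2\le3n$, so $\mathsf{opt}^2\le300n$ with probability at least $0.99$. When all three events hold, the excess is at least $\gamma n/16>900\varepsilon n\ge3\varepsilon\,\mathsf{opt}^2$, and the algorithm fails. ∎

*Proof of Theorem 1.2.* If $L\ge2\ell_0$, Theorem 6.1 gives $q\gtrsim kL/\varepsilon$, and we combine it with Theorem 6.2. Otherwise $L<2\ell_0\le2/\varepsilon$, so $kL/\varepsilon\le2k/\varepsilon^2$ and Theorem 6.2 suffices. ∎

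## 7 Outlook

Theorems 1.1 and 1.2 settle the query complexity of HODLR approximation in the Frobenius norm at constant success probability. They also show that adaptivity saves at most a constant factor. Two questions remain open.

- Can the optimal number of queries be combined with near-linear running time? The main obstacles in our method are the enumeration of subsets in Algorithm 1 and the dense linear map in Lemma 5.2.
- Can leave-one-out averaging remove the logarithmic cost of resketching for HSS matrices, $\mathcal H^2$ matrices and general sparsity patterns [ACD+26a, Yes26, MR26]? Lemma 3.3 uses no hierarchical structure.
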